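\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{g^o}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\quad$\Box$\par\medskip}

\begin{document}

\title[Scale singularity sets of closed manifolds]{Scale singularity sets of closed almost scalar constant and almost Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost scalar constant and almost Einstein structures generalise constant scalar curvature and Einstein metrics by allowing the scale to vanish on a set $\Sigma$. We complete Gover's local classification of these sets, and then determine exactly which of them occur for almost scalar constant structures on closed manifolds. In the scalar negative case every dividing hypersurface occurs, with every conformal structure. In the scalar flat case the non-empty sets that occur are the finite subsets of manifolds admitting positive scalar curvature, except in dimensions 3 and 5, where only a point of the sphere occurs. Almost Einstein structures are shown to be far more rigid. Unless it is conformally flat, a closed scalar negative almost Einstein manifold is determined up to covering by any open piece, and in odd dimensions its universal cover is generated from one Einstein piece by reflections. In odd dimensions, and with finite fundamental group, a singularity hypersurface is connected and the manifold is the double of a Poincar\'e-Einstein manifold.
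\end{abstract}

\maketitle

\section{Introduction}

When a metric is written as $\g=s^{-2}g$, the Einstein condition and the constant scalar curvature condition become equations on the pair $(g,s)$ which still make sense where $s$ vanishes. Gover \cite{Go} studied the resulting structures, and in particular the possible zero sets of $s$. Here we sharpen both of his classification theorems.

Throughout, $(M^d,g)$ is a smooth connected Riemannian manifold with $d=n+1\geq3$. We write $P$ for the Schouten tensor, $J=\Sc/2n$ for its trace, and $\Delta=-\nabla^a\nabla_a$. For a smooth function $s\not\equiv0$ put
\begin{equation}\label{S}
S(g,s)=\frac2d\,s(J-\Delta)s-|ds|^2 .
\end{equation}
The zero set $\Sigma$ of $s$ is the {\em scale singularity set}. Off $\Sigma$ we have $S(g,s)=\Sc^{\g}/d(d-1)$. The structure $(M,g,s)$ is {\em almost scalar constant} (ASC) if $S(g,s)$ is constant, and it is called scalar positive, flat or negative according to the sign of the constant. It is {\em almost Einstein} (AE) if $\nabla\nabla s+sP$ is pure trace. In that case it is ASC and $\g$ is Einstein. Both conditions are invariant under $(g,s)\mapsto(e^{2\omega}g,e^\omega s)$. In the language of \cite{Go}, all our structures are directed.

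By \cite[Theorem 1.1]{Go}, an ASC structure has $\Sigma=\emptyset$ if $S>0$, while $\Sigma$ is empty or a hypersurface if $S<0$. The case $S=0$ is not covered there. For AE structures it is covered by \cite[Theorem 1.2]{Go}: the zeros are then isolated, because the AE equation prolongs to a connection. The ASC equation has no such prolongation. Our first result shows that the conclusion holds nevertheless, and that an inequality suffices.

\begin{theorem}\label{local}
Suppose that $s\not\equiv0$ and $S(g,s)\geq0$. At each zero of $s$ we have $ds=0$ and $\nabla\nabla s=\lambda g$ with $\lambda\neq0$. Thus $\Sigma$ is discrete, and $\g$ is asymptotically Euclidean near each of its points. In particular, on every ASC structure $s$ is non-zero on an open dense set.
\end{theorem}

These are necessary conditions on $\Sigma$. On closed manifolds we obtain conditions which are necessary and sufficient. By a {\em dividing hypersurface} we mean the zero set of a smooth function having $0$ as a regular value. It need not be connected.

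\begin{theorem}\label{class}
Let $M^d$ be closed and let $\Sigma\subset M$ be non-empty.
\begin{enumerate}
\item $\Sigma$ is the scale singularity set of a scalar negative ASC structure if and only if it is a dividing hypersurface. The conformal structure induced on $\Sigma$ may be prescribed arbitrarily.
\item If $d\neq3,5$, then $\Sigma$ is the scale singularity set of a scalar flat ASC structure if and only if $\Sigma$ is finite and $M$ admits a metric of positive scalar curvature.
\item If $d=3$ or $5$, then $\Sigma$ is the scale singularity set of a scalar flat ASC structure if and only if $\Sigma$ is a point and $M$ is diffeomorphic to $\mathbb S^d$. For any such structure $(M\setminus\Sigma,\g)$ is Euclidean space.
\end{enumerate}
\end{theorem}

The existence statements follow from a density theorem.

\begin{theorem}\label{dense}
Let $(M,g)$ be closed and let $\Sigma\subset M$ be non-empty.
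\begin{enumerate}
\item If $\Sigma$ is a dividing hypersurface, then there are ASC structures $(g',s)$ with $S=-1$ and scale singularity set $\Sigma$, such that $g'$ is arbitrarily $C^0$-close to $g$ and induces the same metric on $\Sigma$.
\item If $\Sigma$ is finite, $g$ has positive Yamabe constant and $d\neq3,5$, then there are ASC structures $(g',s)$ with $S=0$ and scale singularity set $\Sigma$, such that $g'$ is arbitrarily $C^0$-close to $g$.
\end{enumerate}
\end{theorem}

The difficulty lies in the smoothness of $s$. For a fixed conformal class and dividing hypersurface, $s$ is determined on each side by the singular Yamabe problem. Its smoothness up to $\Sigma$ is obstructed by a local invariant \cite{ACF,GW}. When that vanishes, a globally determined Taylor coefficient must still agree from the two sides. In the scalar flat case $|s|^{1-d/2}$ is a sum of Green's functions, and in odd dimensions smoothness forces its regular part to vanish at the poles. The positive mass theorem makes this rigid for $d=3,5$. From $d=7$ on, Weyl curvature at the pole can reverse the relevant sign.

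For a closed AE manifold with $S=-1$ and $\Sigma\neq\emptyset$, \cite[Theorem 1.2]{Go} says that $\Sigma$ cuts $M$ into finitely many Poincar\'e-Einstein (PE) manifolds. We show how these pieces are related. An {\em isomorphism} is a diffeomorphism $f$ with $f^*g'=e^{2\omega}g$ and $f^*s'=\pm e^\omega s$. On $M$, or on its universal cover $\tilde M$, we call the components of the scale singularity set {\em walls}, and the components of its complement {\em chambers}.

\begin{theorem}\label{AE}
Let $(M^d,g,s)$ be a closed AE manifold with $S=-1$ and $\Sigma\neq\emptyset$.
\begin{enumerate}
\item Let $M'$ be another such manifold of dimension $d$, and suppose that neither is conformally flat. Then every isometry between connected open subsets of chambers of $\tilde M$ and $\tilde M'$ extends to an isomorphism $\tilde M\to\tilde M'$.
\item Suppose that $d$ is odd and $M$ is not conformally flat. Then each wall of $\tilde M$ is the fixed set of an involutive automorphism. The involutions in the walls of one chamber generate a free product of copies of $\mathbb Z_2$, which acts simply transitively on the chambers.
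\item Suppose that $d$ is odd and $\pi_1(M)$ is finite. Then $\Sigma$ is connected, and $M$ is the double of a PE manifold along $\Sigma$.
\end{enumerate}
\end{theorem}

Doubling appears in \cite[\S5.2]{Go} as a source of examples. Part (3) says that, under its hypotheses, there are no others. In contrast with Theorem \ref{class}(1), this gives topological obstructions.

\begin{corollary}\label{top}
Let $M$ be a closed manifold of odd dimension with finite fundamental group. If $M$ is not a boundary, or if $M$ is an exotic sphere, then every AE structure on $M$ has $\Sigma=\emptyset$, and so is an Einstein metric.
\end{corollary}

We do not determine which manifolds carry AE structures. By the Corollary, that question contains cases of the existence problem for Einstein metrics.

The local classification for AE structures was extended to all signatures in \cite{CGH}. For nowhere vanishing $S$ see \cite{CG}. Scalar flat AE structures are treated in \cite{KR}, and closed scalar negative examples are constructed in \cite{GLe}. The earlier results closest to Theorem \ref{AE} are the unique continuation theorems of Biquard \cite{Bi} and Anderson-Herzlich \cite{AH}, which compare two PE metrics along a common boundary. We use the first of these. The additional step is to continue isometries through all the other walls. Theorem \ref{dense} relies on the deformation theorems of Lohkamp \cite{Lo} and Corvino \cite{Co}.

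Section \ref{nec} proves Theorem \ref{local} and the necessity statements of Theorem \ref{class}. Section \ref{ext} reduces existence to an inequality, which is solved for hypersurfaces in Section \ref{hyp} and for points in Section \ref{pts}. Section \ref{dbl} treats AE manifolds.

\section{The scale singularity set in the scalar flat case}\label{nec}

Let $L=\Delta+a\Sc$, with $a=\frac{d-2}{4(d-1)}$, be the conformal Laplacian. Off $\Sigma$, equation \eqref{S} is equivalent to
\begin{equation}\label{yam}
Lu=\tfrac{d(d-2)}4\,S(g,s)\,u^{\frac{d+2}{d-2}},\qquad u:=|s|^{1-d/2}.
\end{equation}

\begin{pf}[Proof of Theorem \ref{local}]
Let $s(p)=0$. Then $0\leq S(p)=-|ds|^2(p)$, so $ds(p)=0$. Let $B$ be the Hessian of $s$ at $p$. In normal coordinates $y$, with $r=|y|$,
\[
S=\tfrac1d(\tr B)B(y,y)-|By|^2+O(r^3).
\]
The quadratic part is non-negative, and hence so is its trace $\frac1d(\tr B)^2-|B|^2$. Thus $B=\lambda g$.

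Suppose that $\lambda=0$. Then $|s|\leq Cr^3$, so $u\geq c\,r^{-3(d-2)/2}$ off $\Sigma$. Take a ball $D$ about $p$ so small that $L$ has a positive solution on $\overline D$. The maximum principle then holds on all open subsets of $D$. Let $G=O(r^{2-d})$ be the positive Dirichlet Green's function of $D$ with pole $p$. For any constant $N$ we have $L(u-NG)\geq0$ on $D\setminus\Sigma$. Moreover $u-NG$ tends to $+\infty$ on approach to any point of $\Sigma\cap\overline D$, including $p$, and is positive on $\partial D\setminus\Sigma$. So $u\geq NG$ on $D\setminus\Sigma$. Since $N$ is arbitrary, $D\setminus\Sigma$ is empty.

The set where the 2-jet of $s$ vanishes is therefore open as well as closed. As $s\not\equiv0$ it is empty, and so $\lambda\neq0$. After a constant rescaling of $(g,s)$, the Morse lemma gives coordinates with $|s|=|y|^2$ and $g_{ab}(0)=\delta_{ab}$. In the coordinates $x=y/|y|^2$ we then have $\g_{ab}=\delta_{ab}+O(|x|^{-1})$, with the corresponding decay of all derivatives. The last assertion follows since $|ds|^2=-S$ along $\Sigma$.
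\end{pf}

\begin{proposition}\label{necp}
Let $(M,g,s)$ be a closed scalar flat ASC manifold with $\Sigma\neq\emptyset$. Then $\Sigma$ is finite and $g$ has positive Yamabe constant. If $d=3$ or $5$, then $(M,g)$ is conformal to the round sphere, $\Sigma$ is a point, and $\g$ is Euclidean.
\end{proposition}

\begin{pf}
By Theorem \ref{local}, $\Sigma=\{p_1,\dots,p_k\}$, and Green's formula gives $Lu=\sum a_i\delta_{p_i}$ with all $a_i>0$. Pairing this with a positive first eigenfunction of $L$ shows that the first eigenvalue is positive. So the Yamabe constant is positive, and $u=\sum c_iG_i$, where $c_i>0$ and $G_i>0$ is the Green's function with pole $p_i$.

Let $d=3$ or $5$. In conformal normal coordinates at $p_1$, and with a suitable normalisation, $G_1=r^{2-d}+m+O(r)$. By the positive mass theorem $m\geq0$, with equality only for the conformal class of the round sphere; see \cite{Sc} and \cite[Lemma 6.4 and \S\S9--11]{LP}. Put $m'=m+\sum_{i>1}c_iG_i(p_1)/c_1$. Up to a constant factor,
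\[
s=r^2-\tfrac2{d-2}\,m'r^d+O(r^{d+1}).
\]
Since $s$ is smooth and $d$ is odd, $m'=0$. Hence $k=1$ and $m=0$. On the round sphere the Green's function gives the Euclidean metric.
\end{pf}

When $S<0$, zero is a regular value of $s$. So all the necessity statements of Theorem \ref{class} are proved. Its existence statements follow from Theorem \ref{dense} and, for part (3), from stereographic projection.

\section{Extending off $\Sigma$}\label{ext}

A {\em static potential} for a metric is an element of the kernel of the adjoint of the linearised scalar curvature. Equivalently, it is a solution of
\begin{equation}\label{static}
\nabla\nabla V=V\Big(\Ric-\frac{\Sc}{d-1}\,g\Big).
\end{equation}
On a connected open set $V$ is determined by its 1-jet at a point. We call the metric {\em non-static} on that set if $V=0$ is the only solution. We use the following two results.

\smallskip\noindent
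{\bf (L)} (Lohkamp \cite[Theorem 1]{Lo}.) Let $d\geq3$, let $U$ be open and relatively compact, and let $f$ be smooth, with $f<\Sc^g$ on $U$ and $f=\Sc^g$ off $U$. For each $\ep>0$ there is a smooth metric, arbitrarily $C^0$-close to $g$ and equal to $g$ off the $\ep$-neighbourhood of $U$, whose scalar curvature lies between $f-\ep$ and $f$.

\smallskip\noindent
{\bf (C)} (Corvino \cite{Co}; for this form see also \cite{CD,De}.) Let $D$ be a relatively compact, smoothly bounded domain on which $g$ is non-static and has constant scalar curvature $c$. Suppose that $g_j\to g$ smoothly near $\overline D$, and that there the functions $\Sc^{g_j}-c$ are supported in a fixed compact subset of $D$. Then for large $j$ there are smooth symmetric tensors $k_j$, supported in $\overline D$ and tending uniformly to zero, with $\Sc^{g_j+k_j}=c$ on $D$.

\begin{proposition}\label{exact}
Let $(M,g)$ be closed, let $s$ have non-empty zero set $\Sigma$, and let $S_0\leq0$ be a constant. Suppose that $S(g,s)\geq S_0$, with equality off a compact set $K\subset M\setminus\Sigma$. Let $\chi:M\to[0,1]$ be smooth, equal to $0$ near $\Sigma$ and to $1$ near $K$. Suppose that the closure of $\{0<\chi<1\}$ is covered by finitely many smoothly bounded domains $D_i$, with disjoint closures in $M\setminus(K\cup\Sigma)$, on each of which $\g$ is non-static. Then there are metrics $g'$, arbitrarily $C^0$-close to $g$ and equal to $g$ near $\Sigma$, with $S(g',s)=S_0$.
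\end{proposition}

\begin{pf}
Put $c=d(d-1)S_0$. By (L) there are metrics $h_j\to\g$ in $C^0$, equal to $\g$ off the $1/j$-neighbourhood of $K$, with $c-1/j\leq\Sc^{h_j}\leq c$. Choose a smoothly bounded open set $\Omega$, relatively compact in $M\setminus\Sigma$, which contains the support of $\chi$ and each $\overline D_i$. Every component of $\Omega$ has non-empty boundary. Consider
\[
L^{h_j}u_j=ac\,u_j^{\frac{d+2}{d-2}}\ \mbox{ on }\Omega,\qquad u_j=1\ \mbox{ on }\partial\Omega .
\]
If $c<0$, the constants $1$ and $(1+1/(j|c|))^{(d-2)/4}$ are a subsolution and a supersolution. If $c=0$, the equation is linear. As the $h_j$ are uniformly equivalent, the Dirichlet inverses of $\Delta^{h_j}$ are uniformly bounded on $L^\infty(\Omega)$ \cite[Theorem 8.16]{GT}, and a Neumann series solves the equation for large $j$. In both cases we obtain smooth solutions with $u_j\to1$ uniformly.

Near $\overline D_i$ we have $h_j=\g$ for large $j$, so there $u_j\to1$ smoothly, by interior estimates. The metric $(1+\chi(u_j-1))^{4/(d-2)}h_j$ equals $\g$ near $\Sigma$, has scalar curvature $c$ off the closure of $\{0<\chi<1\}$, and tends smoothly to $\g$ near each $\overline D_i$. Correct it on each $D_i$ using (C), and multiply by $s^2$ to obtain $g'$.
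\end{pf}

\section{Hypersurfaces as scale singularity sets}\label{hyp}

If $\Sc^\gamma=-n(n-1)$, then $(d\theta^2+\gamma,\sin\theta)$ is ASC on $\R\times\Sigma$. Not every conformal class contains such a $\gamma$. We make up the difference by shearing the slices. As with high frequency gravitational waves, a small and rapidly oscillating shear has a definite average effect.

\begin{lemma}\label{shear}
Let $(\Sigma^n,\gamma)$ be closed, with $n\geq2$ and $\Sc^\gamma>-n(n-1)$. There are a smooth function $\phi$ and a smooth vector field $X$, both arbitrarily $C^0$-small, such that $X$ is divergence free for $\hat\gamma=e^{2\phi}\gamma$ and
\begin{equation}\label{sheq}
\Sc^{\hat\gamma}-\tfrac14|\cL_X\hat\gamma|_{\hat\gamma}^2=-n(n-1).
\end{equation}
Moreover $\cL_X\hat\gamma$ does not vanish identically on any component of $\Sigma$.
\end{lemma}

\begin{pf}
Put $c=n(n-1)$ and $q=\Sc^\gamma+c>0$. We first construct $\gamma$-divergence free fields $Y_k$, tending uniformly to zero, such that $\sigma_k=\frac12\cL_{Y_k}\gamma$ is uniformly bounded and $|\sigma_k|^2\to q$ weakly.

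In a chart with volume density $\mu$, let $b$ have compact support and put $v=\lambda^{-2}b\sin(\lambda y^1)$. The field $Y=\mu^{-1}(\partial_1v\,\partial_2-\partial_2v\,\partial_1)$ is divergence free and is $O(1/\lambda)$. It satisfies
\[
\tfrac12\cL_Y\gamma=-b\sin(\lambda y^1)E+O(1/\lambda),
\]
where $E=\mu^{-1}dy^1\odot\partial_2^\flat$ is nowhere zero. Using a finite atlas and a partition of unity by squares, choose $b_i$ with $\frac12\sum b_i^2|E_i|^2=q$. Let $Y_k$ be the sum of the corresponding fields, with $\lambda=k^i$ in the $i$th chart. The cross terms in $|\sigma_k|^2$ tend weakly to zero, by an integration by parts in the faster variable. The diagonal terms tend weakly to $q$.

For any $\phi$, the field $X=e^{-n\phi}Y_k$ is $\hat\gamma$-divergence free. With this choice \eqref{sheq} becomes $F_k(\phi)=0$, where
\begin{multline*}
F_k(\phi)=2(n-1)\Delta\phi-(n-1)(n-2)|d\phi|^2+\Sc^\gamma+ce^{2\phi}\\
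-e^{-2(n-1)\phi}\,\big|\sigma_k-n(d\phi\odot Y_k^\flat)_0\big|^2
\end{multline*}
and the subscript $0$ denotes the trace-free part. Fix $p>n$ and regard $F_k$ as a map $W^{2,p}\to L^p$. Let $\psi_k$ solve $(2(n-1)\Delta+1)\psi_k=|\sigma_k|^2-q$. Then $\psi_k\to0$ weakly in $W^{2,p}$, and hence strongly in $C^1$. It follows that $F_k(\psi_k)\to0$ uniformly, and that $DF_k(\psi_k)$ differs by $o(1)$ in operator norm from
\[
2(n-1)\Delta+2c+2(n-1)|\sigma_k|^2 .
\]
The potential here is uniformly bounded and at least $2c$, so these operators have uniformly bounded inverses. The second derivatives of $F_k$ are uniformly bounded on bounded sets. The inverse function theorem therefore gives, for large $k$, solutions $\phi_k$ with $\phi_k-\psi_k\to0$ in $W^{2,p}$. They are smooth by elliptic regularity.

Finally, at a maximum of $\phi_k$ on a component we have $\Sc^{\hat\gamma}\geq e^{-2\phi_k}\Sc^\gamma>-c$ for large $k$. By \eqref{sheq}, $\cL_X\hat\gamma\neq0$ there.
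\end{pf}

\begin{pf}[Proof of Theorem \ref{dense}(1)]
After a $C^0$-small change which preserves the metric induced on $\Sigma$, we may assume that $g$ is a product near $\Sigma$. After multiplying $g$ by a large constant, we may assume that $g=d\theta^2+\gamma$ on a collar $|\theta|\leq6$, with $\Sc^\gamma>-n(n-1)$. Here $\theta$ has the sign of a fixed function defining $\Sigma$.

Take $\phi$ and $X$ from Lemma \ref{shear}. On $|\theta|\leq4$ put
\[
\bar g=d\theta^2+\hat\gamma_{ij}(dy^i+\beta X^id\theta)(dy^j+\beta X^jd\theta),
\]
where $\beta(\theta)\in[0,1]$ equals $1$ for $|\theta|\leq2$ and $0$ for $|\theta|\geq3$. On $4\leq|\theta|\leq5$ cut off $\phi$, and elsewhere put $\bar g=g$. Then $\bar g$ is $C^0$-close to $g$. For $|\theta|\leq4$ we have $|d\theta|=1$, and the slices have the trace-free second fundamental form $-\frac12\beta\cL_X\hat\gamma$. So $\Delta\theta=0$, and the Gauss and Riccati equations give
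\[
\Sc^{\bar g}=\Sc^{\hat\gamma}-\tfrac14\beta^2|\cL_X\hat\gamma|^2\geq-n(n-1).
\]
Hence for a function $s(\theta)$ we have, on $|\theta|\leq4$,
\begin{equation}\label{ineq}
S(\bar g,s)\geq\tfrac2d\,s(s''+s)-(s^2+s'^2),
\end{equation}
with equality on $|\theta|\leq2$.

For small $s_0>0$ let $F$ be a smooth convex function with $F(t)=s_0$ for $t\leq0$ and $F(t)=t$ for $t\geq2s_0$. Put $s=\sin\theta$ on $[0,2]$ and $s=F(\sin\theta)$ on $[2,4]$. Extend $s$ to be odd in $\theta$, and then by the constants $\pm s_0$ to the rest of $M$. Its zero set is $\Sigma$. On $[2,4]$ we have $s'\leq0$ and
\[
s''+s=F''\cos^2\theta+F-F'\sin\theta\geq0 .
\]
So $s^2+s'^2$ is non-increasing there, and is at most $1$. By \eqref{ineq}, $S(\bar g,s)\geq-1$ on $|\theta|\leq4$, with equality on $|\theta|\leq2$. Elsewhere $S=\frac2dJs_0^2$, which exceeds $-1$ if $s_0$ is small.

We claim that $\g=s^{-2}\bar g$ is non-static on each component $D_i$ of $\{1<|\theta|<7/4\}$. We use a minimal hypersurface, in the manner of \cite{Ga}. In Gaussian coordinates about the slice $T=\{|\theta|=\pi/2\}\cap D_i$, we have $\g=dt^2+\cosh^2t\,\gamma_t$, where the volume form of $\gamma_t$ is independent of $t$. The slices have mean curvature $n\tanh t$. So $T$ is minimal, and $\Ric(\partial_t,\partial_t)=-n-|\II|^2$ along $T$. The tangential trace of \eqref{static} now reads
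\[
\Delta_TV+(n+|\II|^2)V=0 ,
\]
whence $V=0$ on $T$. Then \eqref{static} gives $(\partial_tV)\,\II=0$ along $T$. By Lemma \ref{shear}, $\II\neq0$ at some point of $T$. The 1-jet of $V$ vanishes at that point, and the claim follows.

Proposition \ref{exact} now applies, with $K=M\setminus\{|\theta|<2\}$ and with $\chi$ a function of $|\theta|$. Finally we undo the constant rescaling, and remove the factor $e^{2\phi}$ along $\Sigma$ by a conformal rescaling close to $1$.
\end{pf}

\section{Points as scale singularity sets}\label{pts}

By \eqref{yam} we need positive functions with $Lu\geq0$, which we call supersolutions. These can be spliced, as follows. Suppose that $u,v$ are positive supersolutions near a closed annulus, with $u<v$ on the inner boundary and $u>v$ on the outer boundary. Let $F$ be a smooth concave function which equals $\min(t,1)$ off a small interval about $t=1$. Then $(u,v)\mapsto vF(u/v)$ is concave, homogeneous of degree one, and non-decreasing in each variable. So $vF(u/v)$ is a smooth supersolution, equal to $u$ near the inner boundary and to $v$ near the outer boundary.

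\subsection{The model in odd dimensions}
Let $d\geq7$ be odd. Fix an algebraic Weyl tensor $W$ on $\R^d$, and put $H_{ab}(y)=W_{acbd}y^cy^d$. Then $H$ is trace free and divergence free, its entries are harmonic, and $H(y)y=0$. We choose $W$ so that
\begin{equation}\label{nondeg}
H(y)\ell=0\mbox{ for all }y\quad\Longrightarrow\quad\ell=0 .
\end{equation}
The Weyl tensor of $\mathbb S^2\times\R^{d-2}$ will do. For this tensor and each vector $e_c$ of an adapted orthonormal basis, $H(e_c)$ is diagonal with kernel $\R e_c$.

Let $r=|y|$, and let $f(r)$ be smooth, equal to $r^2$ for $r\leq\frac12$ and to $0$ for large $r$. Define the constant $I(f)$ by
\begin{equation}\label{fp}
\int_\rho^\infty r^{3-d}\Big(f'^2+\frac{2d}{r^2}f^2\Big)dr=\frac{2d+4}{d-6}\,\rho^{6-d}+I(f),\qquad0<\rho\leq\tfrac12 .
\end{equation}
For the function $\min(r^2,r^{-2})$ the same formula gives
\[
I=2-\frac{2d+4}{d-6}=-\frac{16}{d-6}.
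\]
By smoothing and cutting off this function we may therefore fix $f$ with $I(f)<0$. Fix also $r_3>1$ beyond the support of $f$.

Put $h=r^{-2}fH$ and $g_\ep=\exp(\ep h)$. Perturbations of this form were used by Brendle \cite{Br}. We have $\det g_\ep=1$ and $g_\ep y=y$. So $r$ is the distance from the origin, and $r^{2-d}$ is $g_\ep$-harmonic. Since $h$ is trace free and divergence free,
\begin{equation}\label{R2}
\Sc^{g_\ep}=\ep^2R_2+O(\ep^3),\qquad R_2=-\tfrac14|\partial h|^2 .
\end{equation}
The entries of $h$ are $f$ times spherical harmonics of degree two. Hence the spherical mean of $R_2$ is a negative constant times $f'^2+2df^2/r^2$.

\begin{lemma}\label{model}
For small $\ep>0$ there is a positive supersolution $v$ for $g_\ep$ on $\R^d\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item Near $0$ we have $Lv=0$, and $r^{d-2}v$ extends smoothly over $0$ in the form $1+O(r^4)$.
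\item $r^{d-2}v<2$ on $r=r_3$, and $r^{d-2}v\to\infty$ as $r\to\infty$.
\item The metric $v^{4/(d-2)}g_\ep$ is non-static on some annulus $\rho_1<r<\rho_2$ whose closure lies in the region of (1).
\end{enumerate}
\end{lemma}

\begin{pf}
Write $\Delta_0$ for the Euclidean Laplacian. The metric $\exp H$ is analytic and $d$ is odd. So Hadamard's construction \cite{Ha} gives a solution $r^{2-d}U$ of its conformal Laplace equation near $0$, with $U$ analytic and $U(0)=1$. The scalar curvature of $\exp H$ is $-\frac14|\partial H|^2+O(r^4)$, and there are no non-zero homogeneous harmonic functions of degree strictly between $2-d$ and $0$. Hence $U=1+U_4+O(r^5)$, where $U_4$ is a quartic form and $u_2=r^{2-d}U_4$ satisfies
\begin{equation}\label{u2}
\Delta_0u_2+aR_2r^{2-d}=0\qquad\mbox{for }0<r<\tfrac12 .
\end{equation}
By scaling, $u_\ep=r^{2-d}U(\sqrt\ep\,y)$ solves $L^{g_\ep}u_\ep=0$ on $0<r<\frac12$ when $\ep$ is small. On compact subsets of this region, $u_\ep=r^{2-d}+\ep^2u_2+o(\ep^2)$.

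Cutting off $u_2$ and adding a Newtonian potential, we obtain a solution $G_2$ of the equation in \eqref{u2} on all of $\R^d\setminus\{0\}$. It is $O(r^{2-d})$ at infinity, and $G_2-u_2$ extends harmonically over $0$. Let $\bar G$ be its spherical mean, and put $m=\bar G+r\bar G'/(d-2)$. Then $m\to0$ at infinity, and for some $\kappa>0$
\[
m'=-\kappa\,r^{3-d}(f'^2+2df^2/r^2).
\]
For small $r$, $m(r)$ is the sum of $(G_2-u_2)(0)$ and a multiple of $r^{6-d}$. Comparing with \eqref{fp}, we find
\[
(G_2-u_2)(0)=\kappa I(f)<0 .
\]
We may thus choose, in this order, $r_2<\frac12$, $\eta>0$ and $r_1<r_2$ such that $G_2+\eta/r-u_2$ is negative on $r=r_2$ and positive on $r=r_1$. Put
\[
w_\ep=r^{2-d}+\ep^2(G_2+\eta/r).
\]
By \eqref{R2}, $L^{g_\ep}w_\ep=\ep^2\eta(d-3)r^{-3}+O(\ep^3)$ on $r_1/2\leq r\leq r_3$. For $r\geq r_3$ this holds with no error term. So for small $\ep$, $w_\ep$ is a positive supersolution on $r\geq r_1/2$ satisfying (2). Also $u_\ep<w_\ep$ on $r=r_1$, and $u_\ep>w_\ep$ on $r=r_2$. Splicing gives a function $v$ satisfying (1) and (2).

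For (3), use the coordinates $x=y/r^2$ and put $\rho=|x|$. For large $\rho$ the scalar flat metric $v^{4/(d-2)}g_\ep$ is $\delta+k+O(\rho^{-4})$, where $k=\ep\rho^{-4}H(x)$, and this expansion may be differentiated. Linearising the curvature gives
\begin{equation}\label{curv}
\Ric=2(d-2)\rho^{-2}k+O(\rho^{-6}),\qquad R_{abcd}x^ax^c=-k_{bd}+O(\rho^{-4}).
\end{equation}
Let $V$ be a static potential on this end. Then $|\partial^2V|\leq C(\rho^{-4}|V|+\rho^{-3}|\partial V|)$. By Gronwall's inequality $\partial V$ is bounded. So $\partial^2V=O(\rho^{-3})$, and there are constants $\ell\in\R^d$ and $V_0\in\R$ with
\[
V=\langle\ell,x\rangle+V_0+O(\rho^{-1}),\qquad\partial V=\ell+O(\rho^{-2}).
\]
Differentiating \eqref{static} gives
\[
R_{abcd}\nabla^dV=\Ric_{bc}\nabla_aV-\Ric_{ac}\nabla_bV+V(\nabla_a\Ric_{bc}-\nabla_b\Ric_{ac}).
\]
Contract with $x^ax^c$. By \eqref{curv} and $kx=0$ we get $k\ell=O(\rho^{-4})$, so $\ell=0$ by \eqref{nondeg}. Contracting with $x^a$ alone now gives $-3V_0\Ric=O(\rho^{-5})$, so $V_0=0$. Thus $Q(\rho)=\sup_{|x|\geq\rho}(|x||V|+|x|^2|\partial V|)$ is finite. Integrating the bound for $\partial^2V$ from infinity gives $Q(\rho)\leq C\rho^{-2}Q(\rho)$, and hence $V=0$.

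Finally, exhaust the end by annuli. Their spaces of static potentials are finite dimensional, and restriction is injective. So these spaces stabilise to the space of static potentials of the end, which is zero. This proves (3).
\end{pf}

\subsection{Inserting the model}\mbox{}

\begin{pf}[Proof of Theorem \ref{dense}(2)]
In normal coordinates at each point of $\Sigma$, interpolate between $g$ and the Euclidean metric on a small ball. As the balls shrink, the metrics converge to $g$ in $C^1$ with bounded curvature, so the first eigenvalue of $L$ converges. We may thus assume that $g$ is Euclidean near $\Sigma$. Let $G>0$ be the sum of the Green's functions with poles in $\Sigma$, normalised so that $G=|z|^{2-d}+b$ in Euclidean coordinates $z$ at each pole, with $b$ smooth. If $d$ is even, then
\[
s=G^{-2/(d-2)}=|z|^2(1+|z|^{d-2}b)^{-2/(d-2)}
\]
is smooth, and we are done.

Let $d\geq7$ be odd. Fix a small $\ep$, take $v$ from Lemma \ref{model}, and choose $r_4>r_3$ with $r^{d-2}v>2$ on $r=r_4$. Near each pole put $y=z/\tau$, with $\tau$ small, and replace $g$ by $\tau^2g_\ep$ on $|y|\leq r_3$. This change is $O(\ep)$ in $C^0$. As $\tau\to0$, we have $\tau^{d-2}G\to r^{2-d}$ uniformly on $r_3\leq r\leq r_4$. So for small $\tau$ we can splice $\tau^{2-d}v$ to $2G$ across this annulus.

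The result is a positive supersolution $u$ on $M\setminus\Sigma$. By Lemma \ref{model}(1), $s=u^{-2/(d-2)}$ extends smoothly to $M$, with zero set $\Sigma$. It satisfies $S\geq0$, with equality near $\Sigma$. Now apply Proposition \ref{exact}, taking the $D_i$ to be the annuli of Lemma \ref{model}(3).
\end{pf}

\noindent{\bf Remark:} The hypersurfaces constructed in Section \ref{hyp} are not totally umbilic, and in the odd dimensional examples above the Weyl tensor is non-zero on $\Sigma$. So these two conclusions of \cite[Theorem 1.2]{Go} do not extend to ASC structures.

\section{Almost Einstein manifolds and doubling}\label{dbl}

Let $(M,g,s)$ be a closed AE manifold with $S=-1$. On each chamber $\g$ is complete, and it is real analytic by \cite{DK}. By \cite{GL} we may rescale $(g,s)$ so that near $\Sigma$
\begin{equation}\label{nf}
g=ds^2+\gamma_s ,
\end{equation}
where $\gamma_s$ is a smooth family of metrics on $\Sigma$. The rescaling solves a non-characteristic first order equation, so this holds on both sides of $\Sigma$ at once. We shall often use that a conformal map on a connected open set is determined by its germ at one point.

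\subsection{The structure near a wall}
The next lemma collects consequences of known results.

\begin{lemma}\label{near}
Let $d\geq4$. If $d$ is odd, then $\gamma_s=\gamma_{-s}$ for small $s$, so that $\iota:s\mapsto-s$ is an automorphism of a collar of $\Sigma$. If $d$ is even, then near each point the structure is real analytic, for a suitable metric in the conformal class and suitable coordinates. In either case, if $M$ is not conformally flat, then the Weyl tensor does not vanish to infinite order at any point of $M\setminus\Sigma$.
\end{lemma}

\begin{pf}
Let $d$ be odd. We follow the formal calculation of \cite{FG}. The tangential part of the Einstein equation is
\[
s\gamma''-(n-1)\gamma'-(\tr\gamma')\gamma-s\gamma'\gamma^{-1}\gamma'+\tfrac s2(\tr\gamma')\gamma'-2s\Ric^{\gamma}=0 .
\]
If $s^\nu k$ were the first non-zero odd term in the Taylor series of $\gamma_s$, we would have $(\nu-n)k=(\tr k)\gamma_0$. This forces $\nu=n$ or $\nu=2n$, and both are even. So $\gamma_s$ and $\gamma_{-s}$ have the same Taylor series. By Biquard's theorem \cite{Bi}, two asymptotically hyperbolic Einstein metrics in the normal form $s^{-2}(ds^2+\gamma_s)$, with the same expansion along the closed manifold $\Sigma$, coincide near $\Sigma$. Hence $\gamma_s=\gamma_{-s}$.

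Let $d$ be even. The Fefferman-Graham obstruction tensor vanishes off $\Sigma$ \cite{GH}, and so everywhere. For a local scalar flat metric in the conformal class, and in harmonic coordinates, this is an analytic elliptic system with leading part $\Delta^{d/2}g_{ab}$; compare \cite{He}. The metric is therefore analytic \cite{Mo}. So is $s$, which is a component of a parallel section for an analytic connection \cite[\S2]{Go}.

If the Weyl tensor vanishes to infinite order at a point of a chamber, it vanishes on that chamber. By the above it vanishes on the adjacent chambers, and so on $M$.
\end{pf}

\begin{lemma}\label{cross}
Let $M$ and $M'$ be as in Theorem \ref{AE}(1). Let $U=B\times(-\ep,\ep)$ lie in the collar \eqref{nf}, where $B\subset\Sigma$ is a coordinate ball, and put $U^\pm=U\cap\{\pm s>0\}$. Then a local isometry $f:U^+\to M'\setminus\Sigma'$ of the Einstein metrics extends, as a local isomorphism, to a neighbourhood of each $p\in B$.
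\end{lemma}

\begin{pf}
We have $d\geq4$, since AE 3-manifolds are conformally flat. We take $g'$ also in the form \eqref{nf}.

We first show that $f$ approaches $\Sigma'$. With $C$ the Weyl tensor, consider the isometry invariants $w_k=\sum_{j\leq k}|\nabla^jC|$ of the Einstein metrics. On $U^+$ each $w_k$ is $O(s^2)$. By Lemma \ref{near}, on any compact subset of $M'\setminus\Sigma'$ some $w_k$ has a positive lower bound. Hence $s'\circ f\to0$ uniformly as $s\to0$.

Next we bound the conformal factor. Near $\Sigma'$ the function $b=-\log|s'|$ has unit gradient for $g'^o$, and its Hessian is $(1+O(s'))(g'^o-db^2)$ as a quadratic form. Put $\beta=b\circ f$ and $t=-\log s$. Along the unit speed geodesic $t\mapsto(y,e^{-t})$ we then have $|\dot\beta|\leq1$ and
\begin{equation}\label{ode}
\ddot\beta=\big(1+O(e^{-\beta})\big)(1-\dot\beta^2).
\end{equation}
The first factor is at least $\frac12$ for large $t$, uniformly in $y$. Since $\beta\to\infty$, there is a large $t_0$ with $\dot\beta(t_0)>0$ for $y=p$, and hence for all $y$ near $p$. For these $y$ and $t\geq t_0$ we get $\dot\beta\geq\tanh\frac12(t-t_0)$. So $\omega=t-\beta$ is uniformly bounded. The error term in \eqref{ode} is thus integrable, which improves the estimate to $1-\dot\beta=O(e^{-2t})$. Now $f^*g'=e^{2\omega}g$, and
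\[
|d\omega|_g^2=s^{-2}|dt-d\beta|_{\g}^2=2e^{2t}(1-\dot\beta)=O(1).
\]

In particular $f$ is Lipschitz near $p$, so it maps a half-neighbourhood of $p$ into a chart of $M'$. The transformation laws of the Levi-Civita connection and of the Schouten tensor express the derivatives of $Z=(f,df,d\omega)$ in terms of $Z$. They give a system
\begin{equation}\label{sys}
\partial_aZ=\Phi_a(x,Z)
\end{equation}
whose coefficients are smooth across $\Sigma$. As $Z$ is bounded, so are all its derivatives. Thus near $p$ the map $f$ is smooth up to $\Sigma$, has invertible derivative, and maps $\Sigma$ into $\Sigma'$.

If $d$ is odd, define $f=\iota'\circ f\circ\iota$ for $s<0$. Along $\Sigma$ the conformal map $df$ takes normals to normals, so $df$ is continuous across $\Sigma$. Also $\Sigma$ is minimal for both $g$ and $f^*g'$. So $\partial_s\omega=0$ there, and $d\omega$ is continuous across $\Sigma$. Hence $Z$ is continuous and satisfies \eqref{sys} on both sides, and it is therefore smooth.

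If $d$ is even, use the analytic metrics and charts of Lemma \ref{near} at $p$ and $f(p)$. Then \eqref{sys} is analytic. Integrating it along the rays from $p$, with initial value $Z(p)$, gives an analytic map near $p$. This agrees with $f$ on an open cone in $U^+$, and hence on $U^+$ near $p$. By analytic continuation it is a local isomorphism.
\end{pf}

\subsection{The global structure}\mbox{}

\begin{pf}[Proof of Theorem \ref{AE}]
(1) We claim that each point of $M$ has a connected neighbourhood $U$ such that every germ of a local isomorphism into $M'$, at any point of $U$, extends to $U$. Recall that a germ of an isometry from a simply connected analytic Riemannian manifold to a complete analytic one extends to a globally defined local isometry \cite[Ch.~VI, Theorem 6.3]{KN}. Off $\Sigma$ this proves the claim, with $U$ a small ball.

At a point of $\Sigma$ take $U$ as in Lemma \ref{cross}. We may assume that the germ is given at a point of $U^+$, the case of $U^-$ being the same. It extends to $U^+$, and then by Lemma \ref{cross} to a small coordinate ball about each point of $B$. These extensions agree on overlaps, since the overlaps are connected and meet $U^+$. The union of the balls meets $U^-$ in a connected set, from which the map extends to $U^-$. This proves the claim.

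It follows that the space of germs of local isomorphisms into $M'$ is a covering space of $M$. Hence any germ of a local isomorphism $\tilde M\to\tilde M'$ extends to all of $\tilde M$. The inverse germ extends likewise, and the two extensions are mutually inverse.

(2) A wall $F$ of $\tilde M$ is a properly embedded connected hypersurface in a simply connected manifold, so it divides $\tilde M$ into two sides. By (1), the lift of $\iota$ to a collar of $F$ extends to an automorphism $\rho_F$ of $\tilde M$, and $\rho_F^2=1$. It exchanges the two sides, so its fixed set is $F$.

Fix a chamber $N$, and let $\Gamma$ be generated by the involutions in its walls. Every chamber adjacent to one in the orbit $\Gamma N$ is again in that orbit. So $\Gamma$ is transitive on chambers. Let $F_1,\dots,F_k$ be walls of $N$ with $F_i\neq F_{i+1}$. By induction on $k$, the chamber $\rho_{F_1}\cdots\rho_{F_k}N$ lies on the side of $F_1$ not containing $N$. Hence $\Gamma$ is the free product of the groups $\{1,\rho_F\}$, and it acts freely on the chambers.

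(3) Now $\tilde M$ is compact. If $M$ is not conformally flat, then $\Gamma$ is finite by (2), so $\tilde M$ has one wall and two chambers. The deck transformations commute with the involution near the wall, and hence everywhere. If $M$ is conformally flat, then $\tilde M$ is the conformal sphere, by Kuiper's theorem. By \cite[\S5.1]{Go} the AE structure is then given by a unit spacelike vector of $\R^{d+1,1}$, which the deck transformations fix. The reflection in its orthogonal complement commutes with them. In both cases we obtain an involutive automorphism of $M$ which fixes the connected hypersurface $\Sigma$ and exchanges its two sides.
\end{pf}

\begin{pf}[Proof of Corollary \ref{top}]
Suppose that $\Sigma\neq\emptyset$. If $S=0$, then $M$ is the standard sphere; see \cite{KR} and \cite[\S4.3]{Go}. Indeed $\g$ is then complete and Ricci-flat with an asymptotically Euclidean end. By volume comparison it is Euclidean, so $M$ is simply connected and conformally flat.

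If $S<0$, then $M$ is the double of a compact manifold $N$, and so $M=\partial(N\times[0,1])$. If $M$ is also a homotopy sphere, then its retract $N$ is contractible. A homotopy sphere of dimension at least 5 which bounds a contractible manifold is standard, by the h-cobordism theorem.
\end{pf}

\noindent{\bf Remark:} The exclusion of conformally flat manifolds in Theorem \ref{AE}(1) and (2) is needed. Take a compact hyperbolic manifold with totally geodesic boundary $B$, complete it to a PE manifold, and double. Near $\Sigma$ the structure is $(d\theta^2+g_B,\sin\theta)$, so we may cut along $\Sigma$ and insert $[0,2\pi]\times B$. In the universal cover of the result some chambers have two walls, and others have infinitely many.

\end{document}
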